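\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Delocalized traces, eta invariants and higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_\gamma$ be the trace on a group ring that sums coefficients over the conjugacy class of $\gamma$. Puschnigg proved that for hyperbolic groups $\tau_\gamma$ extends to a holomorphically closed subalgebra of the reduced $C^*$-algebra, and that Lott's delocalized eta invariants of invertible operators converge. We settle the extension problem for two families of higher rank lattices. In every finite index subgroup of $\SL_n(\ZZ)$, $n\ge6$, and already in a torsion-free polycyclic group, we find $\gamma$ for which no extension exists. We also construct an invertible smoothing perturbation of a Dirac operator whose eta invariant at $\gamma$ diverges. For groups acting properly and cocompactly on a product of two hyperbolic spaces, irreducible lattices included, we prove that all the traces extend and that the eta invariants of invertible operators converge.
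\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns secondary invariants of Dirac operators on coverings whose deck group is a lattice of higher rank. It helps to look first at the ambient Lie group. Harish-Chandra \cite{HC} proved that the semisimple orbital integrals of a real semisimple group are tempered, that is, continuous on its Schwartz algebra. For this reason they can be paired with index classes, and evaluated on the heat kernel at large times. The rank plays no role in his theorem.

Now let $\Gamma$ be a discrete group. The counterpart of an orbital integral is the \emph{delocalized trace}
\[
\tau_\gamma(a)=\sum_{g\in\langle\gamma\rangle}a(g),\qquad a\in\CC\Gamma,
\]
where $\langle\gamma\rangle$ is the conjugacy class of $\gamma$. A \emph{smooth subalgebra} of $C^*_r\Gamma$ is a continuously included Fr\'echet subalgebra that contains $\CC\Gamma$ and is closed under holomorphic functional calculus. We call $\tau_\gamma$ \emph{tempered} if it extends continuously to some smooth subalgebra. For a Dirac operator $D$ on a $\Gamma$-covering of a closed manifold, and $\gamma\ne e$, Lott \cite{Lott} introduced the \emph{delocalized eta invariant}
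\begin{equation}\label{eta}
\eta_\gamma(D)=\frac1{\sqrt\pi}\int_0^\infty\tau_\gamma\big(De^{-tD^2}\big)\frac{dt}{\sqrt t}.
\end{equation}
The difficulty is convergence at $t=\infty$. Temperedness is the usual route to convergence for invertible $D$, and to the delocalized Atiyah--Patodi--Singer formula; see \cite{CWXY,XY}.

Conjugacy classes of polynomial growth are well understood \cite{PS1,PS2,XY}. Piazza and Schick \cite{PS2} gave a divergent example, with a non-invertible operator. Chen, Wang, Xie and Yu \cite{CWXY} obtained convergence for all groups when the spectral gap is large compared with the growth of $\langle\gamma\rangle$. For classes of exponential growth and arbitrary gaps, the main result is due to Puschnigg \cite{Pu}: all delocalized traces of a hyperbolic group are tempered, and \eqref{eta} converges for invertible $D$. This covers cocompact lattices of rank one. To our knowledge, it has not been decided for any irreducible lattice of higher rank whether all delocalized traces are tempered.

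\medskip\noindent
We have two aims:

\smallskip\noindent
{\it (i) to show that Puschnigg's theorem holds for cocompact irreducible lattices in products of two groups of rank one;

\smallskip\noindent
(ii) to show that it fails for $\SL_n(\ZZ)$, so that Harish-Chandra's theorem has no general analogue for arithmetic groups.}

\medskip
By a \emph{perturbed Dirac operator} we mean $D_0+C$, where $D_0$ is an equivariant self-adjoint operator of Dirac type and $C$ is an equivariant self-adjoint smoothing operator of finite propagation. We allow $C=0$.

\begin{theorem}\label{A}
Let $\Gamma$ act isometrically on two proper geodesic hyperbolic spaces $X_1,X_2$. Assume that the diagonal action on $X_1\times X_2$ is proper and cocompact. Then:
\begin{itemize}
\item[1)] there is a smooth Banach subalgebra of $C^*_r\Gamma$ on which every $\tau_\gamma$ converges absolutely and is a continuous trace;
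\item[2)] if $D$ is an $L^2$-invertible perturbed Dirac operator on a $\Gamma$-covering of a closed manifold, then $\tau_\gamma(De^{-tD^2})$ decays exponentially as $t\to\infty$. In particular $\eta_\gamma(D)$ converges for all $\gamma\neq e$.
\end{itemize}
\end{theorem}

This applies to cocompact lattices in $\mathrm{PSL}_2(\mathbb R)\times\mathrm{PSL}_2(\mathbb R)$, to cocompact lattices in any product of two rank one groups over local fields, and to the simple groups of Burger and Mozes \cite{BM}. When $X_2$ is a point we recover Puschnigg's theorem. Cutting a word where it passes closest to a short conjugate is his idea. The new step is that the part of a word lying between the cuts for $X_1$ and for $X_2$ defines a Hilbert--Schmidt operator.

To state the negative results, put $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For a row $x\in\ZZ^4$, a column $y\in\ZZ^4$ and integers $k,i,j$, put
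\[
h(x,y,k)=\begin{pmatrix}1&x&k\\0&I_4&y\\0&0&1\end{pmatrix},\qquad t(i,j)=\operatorname{diag}(1,A^i,A^j,1).
\]
The products $h(x,y,k)t(i,j)$ form a torsion-free polycyclic group $P\subset\SL_6(\ZZ)$. We place it in the upper left corner of $\GL_n(\CC)$.

\begin{theorem}\label{B}
Let $n\ge6$, and let $\Gamma\subset\GL_n(\CC)$ be a countable group containing a finite index subgroup of $P$. For example, $\Gamma$ may be $P$, or any finite index subgroup of $\SL_n(\ZZ)$. Then $\Gamma$ contains a diagonalizable element $\gamma$ of infinite order such that $\tau_\gamma$ is not tempered. Nor does $\tau_\gamma$ extend continuously to a smooth subalgebra of $C^*_{\max}\Gamma$.
\end{theorem}

\begin{theorem}\label{C}
Let $\Gamma$ be as in Theorem \ref{B}, and let $\gamma$ be the element constructed there. Every $\Gamma$-covering of a closed Riemannian manifold of positive dimension carries an $L^2$-invertible perturbed Dirac operator $D$ for which \eqref{eta} diverges at infinity. Moreover, $\tau_\gamma(De^{-tD^2})$ is not $O(e^t)$.
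\end{theorem}

\begin{remark}
The smoothing term is used in the proof of Theorem \ref{C}, and we do not obtain an unperturbed example. We also leave open $\SL_n(\ZZ)$ for $n=3,4,5$, and cocompact lattices in the other groups of higher rank.
\end{remark}

The proofs draw on the following background.
\begin{itemize}
\item For hyperbolic spaces we follow \cite[Ch.~III.H]{BH}. Rapid decay \cite{Ch,La} is used only for part 1) of Theorem \ref{A}.
\item Theorem \ref{B} encodes words by homoclinic points of a toral automorphism, a device that goes back to Vershik \cite{V}; see also \cite{LS}. We prove what we need of it.
\item Theorem \ref{C} uses the Positivstellensatz for group rings \cite{Oz} and a unitary dilation in the manner of Halmos.
\end{itemize}

\smallskip\noindent
{\bf Plan of the paper.} Sections \ref{not} and \ref{prel} contain notation and preliminaries. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{two}, \ref{arith} and \ref{div} respectively.

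\section{Notations}\label{not}

Below, $b$ is a function from $\Gamma$ to the Hilbert--Schmidt operators on a Hilbert space $\mathcal H$. Such functions are multiplied by convolution.
\begin{itemize}
\item $R_b$ = the operator $(R_b\xi)(x)=\sum_gb(g)\xi(xg)$ on $\ell^2(\Gamma,\mathcal H)$, so that $R_bR_{b'}=R_{bb'}$;
\item $\|b\|$ = the operator norm of $R_b$, and $\|b\|_2^2=\sum_g\|b(g)\|_{HS}^2$;
\item $\mathsf N(b)=\max(\|b\|,\|b\|_2)$. It is submultiplicative, and it equals $\|b\|$ when $\mathcal H=\CC$;
\item $\tau_\gamma(b)=\sum_{g\in\langle\gamma\rangle}\tr b(g)$. This notation also covers matrices over $\CC\Gamma$;
\item $\TT=\mathbb R/\ZZ$, and $\|v\|_\TT$ = the Euclidean distance from $v$ to the integer lattice.
\end{itemize}

\section{Geometric preliminaries}\label{prel}

\subsection{Heat kernels on coverings}
A relatively compact fundamental domain $F$ identifies the $L^2$-sections on a $\Gamma$-covering with $\ell^2(\Gamma,L^2(F))$. Equivariant smoothing operators then have the form $R_b$, and this gives the meaning of $\tau_\gamma$ in \eqref{eta}.

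Let $D=D_0+C$ be a perturbed Dirac operator. If $R_b$ is $e^{-tD^2}$ or $De^{-tD^2}$, then
\begin{equation}\label{decay}
\sum_g e^{c|g|}\,\|b(g)\|_{HS}<\infty\qquad\text{for every }c,
\end{equation}
locally uniformly in $t>0$. Here $|g|$ is a word length; if the covering is disconnected, we work in the finitely generated stabilizer of a component. For $C=0$, \eqref{decay} follows from the standard Gaussian bounds. In general $D^2-D_0^2$ is smoothing of finite propagation, and \eqref{decay} follows from Duhamel's series, which converges in each of these weighted $\ell^1$ norms. The same estimates show that for $\gamma\ne e$ the function $\tau_\gamma(De^{-tD^2})$ is bounded near $t=0$. So only large times matter in \eqref{eta}.

\subsection{Periodic paths in hyperbolic spaces}

\begin{lemma}\label{path}
Let $X$ be a geodesic space with $\delta$-slim triangles, $\gamma$ an isometry of $X$, and $o\in X$. Suppose that $y_0,\dots,y_m=\gamma y_0$ satisfy $d(y_i,y_{i+1})\le r$. Then for some $i<m$,
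\[
d(y_i,\gamma y_i)\le d(o,\gamma o)+12\delta+2\delta m+r .
\]
\end{lemma}

\begin{proof}
Put $\Delta=d(o,\gamma o)$. We first find $p\in[y_0,\gamma y_0]$ with $d(p,\gamma p)\le\Delta+12\delta$. This segment lies within $2\delta$ of $[y_0,o]\cup[o,\gamma o]\cup\gamma[y_0,o]$. Points of $[o,\gamma o]$ are displaced by at most $\Delta$, so any $p$ within $2\delta$ of $[o,\gamma o]$ will do.

If there is no such $p$, connectedness gives a point $p$ within $2\delta$ of both $q$ and $\gamma q'$, for some $q,q'\in[y_0,o]$. Then
\[
d(q,q')=|d(o,q)-d(\gamma o,\gamma q')|\le\Delta+4\delta .
\]
Hence $d(q,\gamma q)\le\Delta+8\delta$ and $d(p,\gamma p)\le\Delta+12\delta$.

Now bisect the sequence $y_0,\dots,y_m$ repeatedly, using slimness each time. This shows that $p$ lies within $\delta\lceil\log_2m\rceil+r/2$ of some $y_i$. Since $y_m$ and $y_0$ have the same displacement, the lemma follows.
\end{proof}

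\section{Delocalized traces on a product of two hyperbolic spaces}\label{two}

In this section $\Gamma$ is as in Theorem \ref{A}. Fix $o_j\in X_j$, and put $\ell_j(g)=d(go_j,o_j)$ and $\ell=\max(\ell_1,\ell_2)$. Then $\ell$ is comparable to a word length. By cocompactness there are $C_0,\kappa>0$ such that
\begin{equation}\label{count}
\#\{g\in\Gamma: d(gz_1,z_1)\le K,\ d(gz_2,z_2)\le K\}\le C_0e^{\kappa K}
\end{equation}
for all $K\geq 0$ and all $(z_1,z_2)\in X_1\times X_2$.

\subsection{The basic estimate}

\begin{proposition}\label{basic}
There are $\Theta\ge1$ and constants $C_\gamma$, $\gamma\in\Gamma$, with the following property. If $m\ge2$ and $b_1,\dots,b_m$ are supported in $\{\ell\le r\}$, then
\[
|\tau_\gamma(b_1\cdots b_m)|\le C_\gamma\,\Theta^m e^{\kappa r}\,\mathsf N(b_1)\cdots\mathsf N(b_m).
\]
\end{proposition}

The point is that the exponential factor involves $r$, and not $mr$.

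\begin{proof}
Let $Z$ be the centralizer of $\gamma$. Then
\begin{equation}\label{loops}
\tau_\gamma(b_1\cdots b_m)=\sum\tr\big(b_1(x_0^{-1}x_1)\cdots b_m(x_{m-1}^{-1}x_m)\big).
\end{equation}
The sum runs over sequences $(x_i)_{i\in\ZZ}$ in $\Gamma$ with $x_{i+m}=\gamma x_i$, modulo left translation by $Z$. It has finitely many nonzero terms.

Put $K=\ell(\gamma)+12\delta+2\delta m+r$. Let $p_j$ be the indicator function of the left $Z$-invariant set $\{x:\ell_j(x^{-1}\gamma x)\le K\}$. Apply Lemma \ref{path} to the points $x_io_j$. It shows that every contributing sequence satisfies $\prod_{i\in\ZZ/m}(1-p_j(x_i))=0$ for $j=1,2$. On such sequences, therefore,
\[
1=\sum_{I,J}(-1)^{|I|+|J|}\prod_{i\in I}p_1(x_i)\prod_{i\in J}p_2(x_i),
\]
where $I$ and $J$ range over the nonempty subsets of $\ZZ/m$. We insert this in \eqref{loops} and estimate the term given by one pair $(I,J)$.

Consider the von Neumann algebra of operators on $\ell^2(\Gamma,\mathcal H)$ commuting with left translation by $Z$. It has the semifinite trace $\Tr_Z T=\sum_{x\in Z\backslash\Gamma}\tr T(x,x)$, with Hilbert--Schmidt norm $\|\cdot\|_{2,Z}$. It contains each $R_b$, the multiplication operators $P_j$ by $p_j$, and the left translation $L$ by $\gamma$. The unitary $L$ commutes with $R_b$ and $P_j$. Our term is
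\[
\pm\Tr_Z(Q_0R_{b_1}Q_1R_{b_2}\cdots Q_{m-1}R_{b_m}L).
\]
Here $Q_i$ contains the factor $P_1$ if $i\in I$, and the factor $P_2$ if $i\in J$. Shifting the index in \eqref{loops} allows us to rotate this product cyclically.

For any finitely supported $b$ we have
\begin{align*}
\|P_1R_bP_2\|_{2,Z}^2
&=\sum_g\|b(g)\|_{HS}^2\;\#\{c\in\langle\gamma\rangle:\ell_1(c)\le K,\ \ell_2(g^{-1}cg)\le K\}\\
&\le C_0e^{\kappa K}\|b\|_2^2,
\end{align*}
by \eqref{count} at the point $(o_1,go_2)$. The same bound holds for $P_2R_bP_1$. By \eqref{count} at $(o_1,o_2)$, it also holds for $P_1P_2R_b$ and $R_bP_1P_2$.

Suppose that $I\cap J=\emptyset$, and go around $\ZZ/m$ through the points of $I\cup J$. At some step we pass from $I$ to $J$, and at another from $J$ to $I$. So the product contains two blocks $P_1R_bP_2$ and $P_2R_{b'}P_1$, where $b$ and $b'$ are products of disjoint nonempty runs of the $b_i$. If instead some $i$ lies in $I\cap J$, we use the blocks $P_1P_2R_{b_{i+1}}$ and $R_{b_i}P_1P_2$.

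In either case, estimate the two blocks in $\|\cdot\|_{2,Z}$ and the other factors in operator norm. The term is then at most $C_0e^{\kappa K}\prod\mathsf N(b_i)$. There are fewer than $4^m$ pairs $(I,J)$, so we may take $\Theta=4e^{2\kappa\delta}$.
\end{proof}

\subsection{The smooth subalgebra}
By a theorem of Chatterji \cite{Ch}, a group acting properly and cocompactly on a finite product of proper hyperbolic spaces has property (RD). By \cite[Prop.~1.2]{La}, it follows that for large $s$ the space
\[
\cB=\{a:(1+\ell)^sa\in\ell^2\Gamma\}
\]
is a smooth Banach subalgebra of $C^*_r\Gamma$. We rescale its norm so that it is submultiplicative and dominates $\|\cdot\|$. This norm is monotone in $|a|$.

\begin{proof}[Proof of Theorem \ref{A}, part 1)]
For $a:\Gamma\to\CC$ define
\[
\|a\|_\cA=\inf\sum_\alpha\Theta^{m_\alpha}e^{\kappa r_\alpha}\prod_{i=1}^{m_\alpha}\|b_{\alpha,i}\|_\cB .
\]
The infimum is over countable families such that $m_\alpha\geq1$, each $b_{\alpha,i}$ is nonnegative and supported in $\{\ell\le r_\alpha\}$, and $|a|\le\sum_\alpha b_{\alpha,1}\cdots b_{\alpha,m_\alpha}$ pointwise. This norm dominates $\|\cdot\|_\cB$. It is submultiplicative and countably subadditive. Hence $\cA=\{a:\|a\|_\cA<\infty\}$ is a Banach subalgebra of $\cB$.

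Outside the support of finitely many terms of such a family, $|a|$ is dominated by the remaining terms. So $\CC\Gamma$ is dense in $\cA$. Proposition \ref{basic}, with a factor $1$ appended when $m_\alpha=1$, gives
\[
\sum_{g\in\langle\gamma\rangle}|a(g)|\le\Theta C_\gamma\|a\|_\cA .
\]
Thus $\tau_\gamma$ converges absolutely and is continuous on $\cA$. It is a trace by density.

We claim that each $a\in\cA$ has the same spectral radius in $\cA$ as in $\cB$. Let $\sigma$ exceed its spectral radius in $\cB$. There is $M\ge1$ such that $\|b^k\|_\cB\le M\sigma^k$ for all $k\geq0$ and all $b$ in a $\cB$-neighbourhood of $a$. Given a small $\varepsilon>0$, write $a=b+f$, where $\|f\|_\cA<\varepsilon$ and $b$ is in this neighbourhood and supported in some set $\{\ell\le r\}$.

Fix $l\ge1$, and expand $a^n$ into words $b^{k_0}fb^{k_1}\cdots fb^{k_p}$. Cut each $b^{k_i}$ into factors $b^l$ and one shorter power. This gives at most $n/l+p+1$ factors, each supported in $\{\ell\le lr\}$. Replace them by their absolute values, and replace each $f$ by a dominating family of cost less than $\varepsilon$. The word then has norm at most
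\[
e^{\kappa lr}(\Theta M)^{n/l+p+1}\sigma^{n-p}\varepsilon^p .
\]
Summing over all words,
\[
\|a^n\|_\cA\le e^{\kappa lr}(\Theta M)^{1+n/l}(\sigma+\Theta M\varepsilon)^n .
\]
Take $n$-th roots, and let $n\to\infty$, then $l\to\infty$, then $\varepsilon\to0$. This proves the claim.

Finally, let $a\in\cA$ be invertible in $C^*_r\Gamma$. Choose $b\in\CC\Gamma$ with $\|1-ab\|<1$ and $\|1-ba\|<1$. By the claim, $ab$ and $ba$ are invertible in $\cA$, and hence so is $a$. Thus $\cA$ is smooth.
\end{proof}

\subsection{Large time behaviour}

\begin{proof}[Proof of Theorem \ref{A}, part 2)]
Write $e^{-sD^2}=R_b$. Since $D$ is invertible, $\mathsf N(b)\to0$ as $s\to\infty$. Fix $s$ with $\mathsf N(b)\le1/(8\Theta)$. By \eqref{decay} there is $r$ with
\[
\sum_{\ell(g)>r}e^{\kappa\ell(g)}\|b(g)\|_{HS}\le1/(8\Theta).
\]
Decompose $b$ into its restriction $b^0$ to $\{\ell\le r\}$ and the single terms $b(g)g$ with $\ell(g)>r$. Give $b^0$ the weight $\mathsf N(b^0)\le1/(4\Theta)$, and give $b(g)g$ the weight $e^{\kappa\ell(g)}\|b(g)\|_{HS}$. The total weight is less than $1/(2\Theta)$.

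For $u\in[s,2s]$, decompose $De^{-uD^2}$ entirely into single terms. By \eqref{decay}, their total weight is bounded by a constant $W$ independent of $u$.

Let $t=u+ms$ with $m\ge1$, and expand $De^{-tD^2}=De^{-uD^2}(e^{-sD^2})^m$. The expansion converges absolutely in $\ell^1$. By Proposition \ref{basic}, each term contributes at most $C_\gamma\Theta^{m+1}e^{\kappa r}$ times the product of its weights. Hence
\[
|\tau_\gamma(De^{-tD^2})|\le C_\gamma\Theta We^{\kappa r}\,2^{-m}.\qedhere
\]
\end{proof}

\section{Delocalized traces on $\SL_n(\ZZ)$}\label{arith}

From now on $\Gamma$ is as in Theorem \ref{B}. Fix $d\ge1$ such that $g^d\in\Gamma$ for all $g\in P$, and set
\[
\gamma=t(d,d),\qquad B=A^d\oplus A^d,\qquad q=d\,|\det(B-1)|.
\]
The eigenvalues of $A$ are $\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2$. Let $\deg:P\to\ZZ^2$ be the homomorphism sending $h(x,y,k)t(i,j)$ to $(i,j)$. Comparing eigenvalues, we see that
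\begin{equation}\label{deg}
g\in P\cap\langle\gamma^{\pm1}\rangle\quad\Longrightarrow\quad\deg g\in\{d,-d\}\times\{d,-d\}.
\end{equation}

\subsection{The conjugacy class in Fourier coordinates}
For a row $x\in\ZZ^4$, an integer $k$ and a column $u\in d\ZZ^4$, put
\[
w(x,k)=h(qx,0,qk),\qquad Y(u)=h(0,(1-B)u,0).
\]
These elements lie in $\Gamma$. The $w(x,k)$ form a group isomorphic to $\ZZ^5$. We identify its group ring with the trigonometric polynomials on $\TT^4\times\TT$ by
\[
w(x,k)\longmapsto e^{2\pi i(x\eta+k\theta)} .
\]
Let $N>d$ be a multiple of $d$, to be chosen later. Put $s=t(N,-N)\in\Gamma$ and $S=A^N\oplus A^{-N}$. Matrix multiplication gives $sY(u)s^{-1}=Y(Su)$ and
\begin{equation}\label{action}
(sfs^{-1})(\eta,\theta)=f(S^{-1}\eta,\theta),\qquad (Y(u)fY(u)^{-1})(\eta,\theta)=f(\eta+\theta(B-1)u,\theta).
\end{equation}

\begin{lemma}\label{class}
If $k=-xu$, then $w(x,k)Y(u)\gamma$ is conjugate to $\gamma$ in $\Gamma$. Otherwise it is not diagonalizable. Consequently
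\begin{equation}\label{fourier}
\tau_\gamma(fY(u)\gamma)=\int_\TT f(\theta u,\theta)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=qxB(B-1)^{-1}$. Then $p\in d\ZZ^4$, so $g=h(p,u,0)=h(0,u,0)h(p,0,0)$ lies in $\Gamma$. We compute
\[
g\gamma g^{-1}=\begin{pmatrix}1&qxB&-qxBu\\0&B&(1-B)u\\0&0&1\end{pmatrix},\qquad w(x,k)Y(u)\gamma=h(0,0,q(k+xu))\,g\gamma g^{-1}.
\]
The element $h(0,0,j)$ is central in $P$, and $h(0,0,j)\gamma$ has a nontrivial Jordan block when $j\ne0$. This proves the first two assertions. Both sides of \eqref{fourier} therefore equal $\sum_x\hat f(x,-xu)$.
\end{proof}

Formula \eqref{fourier} evaluates the coefficient of $Y(u)$ along a circle that depends on $u$. We shall build an element of bounded norm that reads the digits of $u$ from the point $\theta u$, when $\theta$ is near $\sqrt5$, and then applies $Y(u)$. The number of admissible $u$ grows faster than the admissible interval of $\theta$ shrinks.

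\subsection{Coding by homoclinic points}

\begin{lemma}\label{homoclinic}
For $0\neq v\in\ZZ^4$ and $j\in\ZZ$,
\[
\|\sqrt5\,v\|_\TT\ge\frac1{5|v|},\qquad\|\sqrt5\,S^jv\|_\TT\le5\lambda^{-N|j|}|v| .
\]
\end{lemma}

\begin{proof}
Let $k\neq0$ be an integer and let $l$ be the integer nearest to $\sqrt5k$. Then $|5k^2-l^2|\ge1$ and $|\sqrt5k+l|\le5|k|$. This gives the first inequality.

The integer matrix $2A-3$ acts by $\pm\sqrt5$ on the two eigenlines of $A$, which are orthogonal. So if $z\in\ZZ^2$ has components $z^\pm$ on these lines, then
\[
\sqrt5z\equiv2\sqrt5z^+\equiv2\sqrt5z^-\pmod{\ZZ^2}.
\]
Apply this to each half of $S^jv$, using the component that is contracted.
\end{proof}

\begin{proposition}\label{growth}
For every $\mu>1$ there are $N$, a constant $\varepsilon'>0$ and an element $c\in\CC[\Gamma\cap P]$, supported in degree $(0,0)$, such that:
\begin{itemize}
\item[1)] $c$ has norm at most $2$ in every unitary representation of $\Gamma\cap P$;
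\item[2)] the numbers $\omega_n=\tau_\gamma\big((cs)^ns^{-n}\gamma\big)$ are real, and $\omega_n\ge\varepsilon'\mu^n$ for all $n\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\beta=\lambda^d$, so that $\|B\|\le\beta$ and $\|B-1\|\le\beta$. Set
\[
R=\frac{\lambda^{N/2}}{64\beta},\qquad\varepsilon=\frac1{100\beta R},\qquad\varepsilon'=\frac{\varepsilon}{\beta R},\qquad\cV=\{v\in d\ZZ^4:|v|\le R\}.
\]
As $N\to\infty$, $|\cV|$ grows like a constant times $\lambda^{2N}$. Choose $N$ so large that $R\geq1$ and $|\cV|\lambda^{-N}\ge\mu$.

For $v\in\cV$ choose a continuous function $\varphi_v:\TT^4\times\TT\to[0,1]$ such that
\begin{itemize}
\item $\varphi_v=1$ where $\|\eta-\sqrt5v\|_\TT\le\varepsilon$ and $\|\theta-\sqrt5\|_\TT\le\varepsilon'/2$;
\item $\varphi_v=0$ unless $\|\eta-\sqrt5v\|_\TT<2\varepsilon$ and $\|\theta-\sqrt5\|_\TT<\varepsilon'$.
\end{itemize}
Choose real trigonometric polynomials $f_v$ with $\varphi_v\le f_v\le\varphi_v+1/|\cV|$, and put
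\[
c=\sum_{v\in\cV}f_vY(v).
\]

\emph{Proof of 1).} By Lemma \ref{homoclinic}, the points $\sqrt5v$, $v\in\cV$, are $10\varepsilon$-separated in $\TT^4$, and so are the points $\sqrt5Bv$. The first fact gives $\sum f_v\le2$. The function $\varphi_v(\eta-\theta(B-1)v,\theta)$ vanishes unless
\[
\|\eta-\sqrt5Bv\|_\TT<2\varepsilon+\varepsilon'\beta R=3\varepsilon .
\]
So the second fact and \eqref{action} give $\sum Y(v)^{-1}f_vY(v)\le2$. In any unitary representation, write $c=\sum f_v^{1/2}\cdot f_v^{1/2}Y(v)$. The Cauchy--Schwarz inequality for operators then shows that $c$ has norm at most $2$.

\emph{Proof of 2).} We have $\omega_0=1$, so let $n\geq1$. Expand
\[
(cs)^ns^{-n}=c\,(scs^{-1})\cdots(s^{n-1}cs^{1-n})
\]
by means of \eqref{action}. The term indexed by $(v_0,\dots,v_{n-1})\in\cV^n$ is $F\,Y(u)$, where $u=\sum_jS^jv_j$ and
\[
F(\eta,\theta)=\prod_{i=0}^{n-1}f_{v_i}\Big(S^{-i}\big(\eta+\theta(B-1)\textstyle\sum_{j<i}S^jv_j\big),\theta\Big).
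\]
By \eqref{fourier},
\begin{equation}\label{sum}
\omega_n=\sum_{\cV^n}\int_\TT\prod_{i=0}^{n-1}f_{v_i}(\theta z_i,\theta)\,d\theta,\qquad z_i=v_i+\sum_{j>i}S^{j-i}v_j+\sum_{j<i}S^{j-i}Bv_j .
\end{equation}
All the integrands are nonnegative. Lemma \ref{homoclinic} and the choice of $R$ give
\[
\|\sqrt5(z_i-v_i)\|_\TT\le10\beta R\sum_{l\ge1}\lambda^{-Nl}\le20\beta R\lambda^{-N}\le\varepsilon/2 .
\]
Also $|z_i|\le\beta R\big(1+2\sum_{l=1}^{n-1}\lambda^{Nl}\big)\le\beta R\lambda^{Nn}$. Hence, if $|\theta-\sqrt5|\le\frac12\varepsilon'\lambda^{-Nn}$, then $\|\theta z_i-\sqrt5v_i\|_\TT\le\varepsilon$ for every $i$. On this interval each integrand in \eqref{sum} is at least $1$. Therefore $\omega_n\ge\varepsilon'\lambda^{-Nn}|\cV|^n\ge\varepsilon'\mu^n$.
\end{proof}

\subsection{Non-existence of an extension}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{growth} with $\mu>4$. Suppose that $\tau_\gamma$ extends continuously to a smooth subalgebra $\cA$ of $C^*_r\Gamma$ or of $C^*_{\max}\Gamma$. The invertible elements of the Fr\'echet algebra $\cA$ form an open set. So inversion is continuous and resolvents are holomorphic. By part 1) of the proposition,
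\[
z\longmapsto\tau_\gamma\big((1-zcs)^{-1}(1-zs^{-1})^{-1}\gamma\big)
\]
is holomorphic for $|z|<1/2$. The element $(cs)^is^{-j}\gamma$ is supported in degree $(d+N(i-j),\,d-N(i-j))$. By \eqref{deg}, only the terms with $i=j$ contribute to the Taylor series at $0$. That series is thus $\sum\omega_nz^{2n}$. Its radius of convergence is at most $\mu^{-1/2}<1/2$, a contradiction.
\end{proof}

\section{Divergent eta invariants}\label{div}

We apply Proposition \ref{growth} with $\mu=100$. Put $\chi=1$ if $\gamma$ is conjugate to $\gamma^{-1}$ in $\Gamma$, and $\chi=0$ otherwise. The \emph{height} of $g\in P$ is the sum of the two coordinates of $\deg g$. By \eqref{deg}, elements of $P\cap\langle\gamma^{\pm1}\rangle$ have height at most $2d$.

\subsection{A unitary with exponentially growing traces}

\begin{lemma}\label{unitary}
There is a unitary matrix $U$ over $\CC\Gamma$ such that $\tau_\gamma(U-U^{-1})=0$ and
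\[
\tau_\gamma(U^n-U^{-n})=i(1+\chi)\,n\,4^{-n}\omega_j\qquad\text{for }n=2j+3,\ j\ge0 .
\]
\end{lemma}

\begin{proof}
Consider
\[
b=\frac14\begin{pmatrix}cs&1\\ is\gamma&s^{-1}\end{pmatrix}.
\]
The lower left entry has height $2d$, and the others have height $0$. By \eqref{deg} and $N>d$, a closed word of length $n\geq1$ in these entries contributes to $\tau_{\gamma^{\pm1}}(b^n)$ only if it uses the lower left entry exactly once. Up to one of its $n$ rotations, it is then $i4^{-n}(cs)^js^{-l}s\gamma$ with $j+l+2=n$. Using \eqref{deg} again, $l=j+1$. Thus $\tau_\gamma(b)=0$, and
\[
\tau_\gamma(b^n)=in4^{-n}\omega_j\qquad\text{for }n=2j+3 .
\]
By Lemma \ref{class}, an element in the support of $(cs)^js^{-j}\gamma$ that is conjugate to $\gamma^{-1}$ is also conjugate to $\gamma$. Hence $\tau_{\gamma^{-1}}(b^n)=\chi\,\tau_\gamma(b^n)$.

The matrix $b$ has norm at most $3/4$ in every unitary representation of $\Gamma\cap P$. We use the following Positivstellensatz \cite[Thm.~1]{Oz}: a Hermitian matrix over a complex group ring that is positive and invertible over the full group $C^*$-algebra is a finite sum of Hermitian squares. It gives $1-b^*b=\xi^*\xi$ for a rectangular matrix $\xi$ over $\CC[\Gamma\cap P]$. Then $V=\binom b\xi$ is an isometry, and
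\[
U_0=\begin{pmatrix}V&1-VV^*\\0&V^*\end{pmatrix}
\]
is a square unitary matrix whose upper left $2\times2$ corner is $b$.

Let $H_0$ bound the absolute values of all heights occurring in $U_0$. Choose a multiple $L$ of $d$ with $L>H_0+d$, and put
\[
U=U_0\operatorname{diag}\big(1,1,t(L,L),\dots,t(L,L)\big).
\]
Consider a closed word in the entries of $U$ that visits indices greater than $2$ exactly $p\ge1$ times. At most $2p$ of its entries lie outside the corner $b$. So its height is at least $2p(L-H_0)>2d$, and it contributes nothing to $\tau_{\gamma^{\pm1}}$. Therefore $\tau_{\gamma^{\pm1}}(U^n)=\tau_{\gamma^{\pm1}}(b^n)$ for $n\ge1$. Finally,
\[
\tau_\gamma(U^{-n})=\overline{\tau_{\gamma^{-1}}(U^n)}=-\chi\,\tau_\gamma(U^n),
\]
because $\tau_\gamma(U^n)$ is purely imaginary.
\end{proof}

\subsection{Large time behaviour of a matrix model}
Put
\[
H=i(U-U^{-1}),\qquad a=\begin{pmatrix}H&1\\1&0\end{pmatrix},\qquad f(t)=\tau_\gamma(ae^{-ta^2}).
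\]
The matrix $a$ is self-adjoint, and it is invertible over $\CC\Gamma$.

\begin{proposition}\label{model}
The integral $\int_1^\infty f(t)\,t^{-1/2}dt$ diverges, and $f$ is not $O(e^t)$.
\end{proposition}

\begin{proof}
Suppose that one of the two assertions fails. Then $\hat f(\sigma)=\int_0^\infty e^{-\sigma t}f(t)\,dt$ converges and is holomorphic for $\operatorname{Re}\sigma>1$. (If it is the first assertion that fails, integrate by parts.)

For large real $\sigma$ we may compute in matrices over $\ell^1\Gamma$, where $\tau_\gamma$ is continuous. The four blocks of $a$ commute. A $2\times2$ computation gives
\[
\hat f(\sigma)=\tau_\gamma\big(a(a^2+\sigma)^{-1}\big)=\frac{\sigma-1}{\sigma}\,\tau_\gamma\big(H(H^2+\sigma+2+\sigma^{-1})^{-1}\big).
\]
The equation $\rho^2+\rho^{-2}=\sigma+4+\sigma^{-1}$ defines a real analytic diffeomorphism $\sigma\mapsto\rho$ from $(1,\infty)$ onto $(0,\sqrt2-1)$. In terms of $\rho$,
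\[
H^2+\sigma+2+\sigma^{-1}=\rho^{-2}(1-\rho^2U^2)(1-\rho^2U^{-2}).
\]
Summing two geometric series, we obtain for small $\rho$
\[
(\rho+\rho^{-1})\,H(H^2+\sigma+2+\sigma^{-1})^{-1}=i\sum_{n\ge1\text{ odd}}\rho^n(U^n-U^{-n}).
\]
Lemma \ref{unitary} now gives
\[
\hat f(\sigma)=-\frac{(\sigma-1)(1+\chi)}{\sigma(\rho+\rho^{-1})}\,\Phi(\rho),\qquad\Phi(\rho)=\sum_{j\ge0}(2j+3)\,\omega_j\,(\rho/4)^{2j+3}.
\]
So $\Phi$ continues analytically along the interval $(0,\sqrt2-1)$. Its coefficients are nonnegative. By Pringsheim's theorem, its radius of convergence is at least $\sqrt2-1$. But $\omega_j\ge\varepsilon'100^j$ shows that this radius is at most $2/5<\sqrt2-1$.
\end{proof}

\subsection{Passage to Dirac operators}

\begin{proof}[Proof of Theorem \ref{C}]
Let $D_0$ be an equivariant self-adjoint operator of Dirac type on a bundle $E$ over the covering. On $E\oplus E$ consider the operator of Dirac type
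\[
D_1=\begin{pmatrix}D_0&1\\1&-D_0\end{pmatrix}.
\]
Let $k$ be the size of the matrix $H$. Choose $k$ orthonormal smooth sections of $E$ supported in a ball inside a fundamental domain. Let $Q$ be the orthogonal projection onto the closed span of their translates. Then $Q$ is smoothing of finite propagation, and the range of $Q\oplus Q$ is identified with $\ell^2(\Gamma,\CC^{2k})$. Let $D'$ be the compression of $D_0$ to the range of $1-Q$. With respect to the range and the kernel of $Q\oplus Q$, define
\[
D=R_a\oplus\begin{pmatrix}D'&1\\1&-D'\end{pmatrix}.
\]
The difference $D-D_1$ is a finite sum of equivariant smoothing operators of finite propagation. So $D$ is a perturbed Dirac operator. It is invertible, because $a$ is invertible and the second summand has square $D'^2+1$.

The second summand anticommutes with the bundle automorphism $\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$. Its contribution to $De^{-tD^2}$ therefore has coefficients of trace zero at every $g\in\Gamma$. Hence $\tau_\gamma(De^{-tD^2})=f(t)$, and Proposition \ref{model} completes the proof.
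\end{proof}

\begin{remark}
The group $P$ is amenable, so it satisfies the Baum--Connes conjecture. The obstruction in Theorem \ref{B} is therefore not a failure of assembly. It comes from the growth of $\tau_\gamma$ on the powers of a single unitary.
\end{remark}

\begin{remark}
With three hyperbolic factors, a block between two cuts controls only two coordinates of the point in \eqref{count}, and the Hilbert--Schmidt bound is lost. Cocompact irreducible lattices in $\mathrm{PSL}_2(\mathbb R)^3$ are thus a natural next case.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{BM} M.~Burger, S.~Mozes, Lattices in product of trees, Publ. Math. IH\'ES 92 (2000).
\bibitem{Ch} I.~Chatterji, Property (RD) for cocompact lattices in a finite product of rank one Lie groups with some rank two Lie groups, Geom. Dedicata 96 (2003).
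\bibitem{CWXY} X.~Chen, J.~Wang, Z.~Xie, G.~Yu, Delocalized eta invariants, cyclic cohomology and higher rho invariants, arXiv:1901.02378.
\bibitem{HC} Harish-Chandra, Discrete series for semisimple Lie groups II, Acta Math. 116 (1966).
\bibitem{La} V.~Lafforgue, A proof of property (RD) for cocompact lattices of $\SL(3,\mathbb R)$ and $\SL(3,\CC)$, J. Lie Theory 10 (2000).
\bibitem{LS} D.~Lind, K.~Schmidt, Homoclinic points of algebraic $\ZZ^d$-actions, J. Amer. Math. Soc. 12 (1999).
\bibitem{Lott} J.~Lott, Delocalized $L^2$-invariants, J. Funct. Anal. 169 (1999).
\bibitem{Oz} N.~Ozawa, About the Connes embedding conjecture: algebraic approaches, Jpn. J. Math. 8 (2013).
\bibitem{PS1} P.~Piazza, T.~Schick, Bordism, rho-invariants and the Baum--Connes conjecture, J. Noncommut. Geom. 1 (2007).
\bibitem{PS2} P.~Piazza, T.~Schick, Groups with torsion, bordism and rho invariants, Pacific J. Math. 232 (2007).
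\bibitem{Pu} M.~Puschnigg, New holomorphically closed subalgebras of $C^*$-algebras of hyperbolic groups, Geom. Funct. Anal. 20 (2010).
\bibitem{V} A.~Vershik, Arithmetic isomorphism of hyperbolic toral automorphisms and sofic shifts, Funct. Anal. Appl. 26 (1992).
\bibitem{XY} Z.~Xie, G.~Yu, Delocalized eta invariants, algebraicity, and $K$-theory of group $C^*$-algebras, Int. Math. Res. Not. (2021).
\end{thebibliography}
\end{document}
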